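\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\Es}{E^s}
\newcommand{\Ec}{E^c}
\newcommand{\Eu}{E^u}
\newcommand{\Ecu}{E^{cu}}
\newcommand{\Ecs}{E^{cs}}
\newcommand{\tN}{\tilde N}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Za}{Z_{\mathrm{att}}}
\newcommand{\Zr}{Z_{\mathrm{rep}}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\qandq}{\quad\text{and}\quad}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{\textbf{Notation}}

\title{Constructing center-stable hypersurfaces}
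\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every weakly partially hyperbolic diffeomorphism with
one-dimensional center, on a closed manifold $N$ of any dimension, is the
dynamics on a center-stable or center-unstable hypersurface of a strongly
partially hyperbolic diffeomorphism of $N\times S^1$. The ambient system is
dynamically coherent. We also determine exactly which germs along such a
hypersurface extend to a strongly partially hyperbolic diffeomorphism of
$N\times S^1$.
\end{abstract}

\maketitle

\section{Introduction}

A diffeomorphism is \emph{strongly partially hyperbolic} if it has a dominated
splitting $\Eu\oplus\Ec\oplus\Es$ with $\Eu$ expanding and $\Es$ contracting.
It is \emph{weakly partially hyperbolic} if it has a splitting of this kind
with just two bundles, $\Eu\oplus\Ec$ or $\Ec\oplus\Es$. The two notions meet
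on submanifolds. If a strongly partially hyperbolic system has a compact
invariant submanifold tangent to $\Ecu=\Ec\oplus\Eu$ or to
$\Ecs=\Ec\oplus\Es$, then its restriction to that submanifold is weakly
partially hyperbolic. A compact submanifold tangent to one of these bundles is
called a \emph{$cu$-submanifold} or a \emph{$cs$-submanifold}.

Rodriguez Hertz, Rodriguez Hertz, and Ures found the first examples, with
linear Anosov dynamics on a 2-torus inside $\bbT^3$ \cite{RRU}. Hammerlindl
then showed that the linear map can be replaced by any weakly partially
hyperbolic diffeomorphism of $\bbT^2$ \cite[Theorem 1.1]{Ham}. His proof joins
the given map to a linear one by a path of maps with dominated splittings. The
existence of this path is an announced result of Gourmelon and Potrie, of
which we know no published proof. In later work he treated manifolds of any
dimension, assuming that the given map already has a uniformly contracting
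bundle which splits into invariantly oriented lines \cite{Switch}. If the
ambient center is to be one-dimensional, that assumption restricts the given
map to be Anosov.

Here we solve the realization problem for one-dimensional center in all
dimensions, with neither a path nor a contracting bundle assumed. Throughout,
$N$ is a closed connected smooth manifold and $1\le r\le\infty$.

\begin{thm}\label{thm:main}
Let $g:N\to N$ be a weakly partially hyperbolic $C^r$ diffeomorphism with
one-dimensional center. Then there is a strongly partially hyperbolic $C^r$
diffeomorphism $f$ of $N\times S^1$ with one-dimensional center such that
\begin{enumerate}
\item $f(x,0)=(g(x),0)$ for all $x\in N$, and $N\times0$ is a $cu$-submanifold
or a $cs$-submanifold, according to whether $g$ has a bundle $\Eu$ or $\Es$;
and
\item $f$ has an invariant center foliation by circles and is dynamically
coherent.
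\end{enumerate}
\end{thm}

Dynamical coherence means that there are invariant foliations tangent to
$\Ecu$ and $\Ecs$. The hypothesis on $g$ is necessary, so the theorem
characterizes the maps which occur on invariant $cs$- and $cu$-submanifolds of
systems with one-dimensional center. It also shows that codimension one always
suffices.

For $N=\bbT^2$, item (1) gives \cite[Theorem 1.1]{Ham} without the result of
Gourmelon and Potrie. Coherent realizations of a linear map appear in
\cite{RRU}. For general maps of $\bbT^2$, a center foliation crossing the
torus is predicted in \cite[Section 6]{Ham}, but not proved there.

One may try to prescribe the dynamics on a whole neighbourhood of the
hypersurface. There is then exactly one obstruction. In the next statement,
$\Ec$ is automatically orientable.

\begin{thm}\label{thm:germ}
Let $F$ be a $C^r$ embedding of a neighbourhood of $N\times0$ into
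$N\times S^1$ with $F(N\times0)=N\times0$. Suppose $F$ has a strongly
partially hyperbolic splitting over $N\times0$ with one-dimensional center,
and that $N\times0$ is tangent to $\Ecu$ or $\Ecs$. The following are
equivalent:
\begin{enumerate}
\item there is a strongly partially hyperbolic $C^r$ diffeomorphism of
$N\times S^1$ which equals $F$ near $N\times0$ and whose splitting extends
that of $F$;
\item $F$ preserves the orientation of $\Ec$ or exchanges the two sides of
$N\times0$.
\end{enumerate}
\end{thm}

The manifold $N$ in these theorems is homeomorphic to a torus \cite{Zhang}.
It need not be diffeomorphic to one \cite{FJ}, so in general there is no
linear map to which $g$ could be joined. We instead produce an Anosov map from
$g$ itself, by sliding points along a vector field transverse to $\Eu$. Some
slides are necessarily long and may destroy the expansion. The main idea is to
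add a small drift to all of them, which makes long slides rare along every
orbit. This step has a consequence of its own.

\begin{cor}\label{cor:anosov}
If $g$ is as in Theorem \ref{thm:main} and preserves the orientation of its
center bundle, then $g$ is smoothly isotopic to an Anosov diffeomorphism.
Every $cs$- or $cu$-submanifold of a system with one-dimensional center
therefore supports an Anosov diffeomorphism.
\end{cor}

Here the isotopy is of class $C^r$. We do not know whether item (1) of
Theorem \ref{thm:main} can always be achieved when the center has dimension
two or more. At the end of the paper we show that maps of the form used here
cannot achieve it.

\medskip

Section \ref{sec:extend} recalls a criterion for extending dominated
splittings. Section \ref{sec:codim} studies the unstable foliation of $g$, and
section \ref{sec:slide} constructs the Anosov map. Sections \ref{sec:proof}
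and \ref{sec:center} prove the two items of Theorem \ref{thm:main}.
Section \ref{sec:further} proves Theorem \ref{thm:germ} and a real analytic
variant.

\section{Splittings and their extensions}\label{sec:extend}

All bundles in a splitting are non-zero. A continuous invariant splitting
$E\oplus E'$ over a compact invariant set is \emph{dominated} if there is
$n\ge1$ such that $\|Df^nv\|>\|Df^nv'\|$ for all unit vectors $v\in E$ and
$v'\in E'$ based at the same point. We always write the dominating bundle
first. A bundle is \emph{expanding} if some $Df^n$ with $n\ge1$ lengthens all
of its non-zero vectors, and \emph{contracting} if it is expanding for
$f^{-1}$.

\begin{notation}
As in \cite{Ham}, write $v^n=Df^nv/\|Df^nv\|$ for $v\ne0$ and $n\in\bbZ$.
\end{notation}

The following combines Theorem 3.1 and Corollary 2.3 of \cite{Ham}. Neither
depends on the result of Gourmelon and Potrie.

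\begin{thm}\label{thm:extend}
Let $f$ be a diffeomorphism of a closed manifold $M$, and let $Z$ be a compact
invariant set which contains the chain recurrent set and has a dominated
splitting $E\oplus E'$. Suppose each orbit outside $Z$ contains a point $y$
with a subspace $V_y\subset T_yM$ of the same dimension as $E$ such that, for
all non-zero $v\in V_y$, both $v^n$ and $v^{-n}$ accumulate on $E$ as
$n\to+\infty$. Then the splitting extends to a dominated splitting on $M$. If
$E$ is expanding, or $E'$ is contracting, over $Z$, then the same holds over
$M$.
\end{thm}

In the extension $E(y)=V_y$, since $v^{-n}$ approaches $E'$ whenever
$v\notin E$. To extend a strongly partially hyperbolic splitting, we apply the
theorem to $\Eu\oplus\Ecs$ and to $\Ecu\oplus\Es$. Any two dominated
splittings are nested \cite[Appendix B]{BDV}, so $\Ec=\Ecu\cap\Ecs$ completes
the extension.

\section{Splittings of codimension one}\label{sec:codim}

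Let $g$ be as in Theorem \ref{thm:main} and let $d=\dim N$. After passing to
inverses if necessary, its splitting is $\Eu\oplus\Ec$. By \cite{Gou}, there
are a continuous Riemannian metric and $\kappa>1$ such that $\Eu\perp\Ec$ and
\[
 \|Dg\,v^u\|\ge\kappa^3 \qandq \|Dg\,v^u\|>\|Dg\,v^c\|
\]
for all unit vectors $v^u\in\Eu$ and $v^c\in\Ec$ at the same point.

Lift all objects to the universal cover $\tN$, keeping their names. Let
$\Gamma$ be the deck group, and define $g_*:\Gamma\to\Gamma$ by
$g\gamma=g_*(\gamma)g$. Let $\cL$ be the space of unstable leaves in $\tN$. A
function on $\cL$ is also regarded as a function on $\tN$.

Proposition \ref{prop:H} and Lemma \ref{lemma:gcenter} below are essentially
known; see \cite[Section 4.A]{Thesis} for $d=2$ and \cite{Zhang,UY} in
general. We prove them in the form we need.

\begin{prop}\label{prop:H}
The space $\cL$ is a line, $\Gamma\cong\bbZ^d$, and both $N$ and $\Ec$ are
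orientable. There are an injective homomorphism $\rho:\Gamma\to\bbR$, a
continuous non-decreasing surjection $H:\cL\to\bbR$, and a number $\lam$ with
$0<|\lam|<1$ such that
\[
 H\circ\gamma=H+\rho(\gamma)\quad\text{for all }\gamma\in\Gamma,
 \qandq H\circ g=\lam H .
\]
\end{prop}

\begin{proof}
The unstable leaves in $N$ are copies of $\bbR^{d-1}$, so they have no
holonomy. For a codimension one $C^0$ foliation without holonomy on a closed
manifold and any transverse one-dimensional foliation, each lifted leaf of the
first meets each lifted leaf of the second exactly once
\cite[Theorem VIII.2.2.1]{HH}. Hence $\cL\cong\bbR$ and $\tN$ is homeomorphic
to $\bbR^d$.

Since the leaves in $N$ are simply connected, $\Gamma$ acts freely on $\cL$.
It therefore preserves orientation, and $\Ec$ is orientable. H\"older's
theorem says that a group acting freely on the line is torsion-free abelian
and that, if it is not cyclic, there are $\rho$ and $H$ as above with
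$H\circ\gamma=H+\rho(\gamma)$ \cite[Section 2.2.4]{Navas}. As $N$ is closed
and aspherical, it is homotopy equivalent to $\bbT^d$. Thus $N$ is orientable,
$\Gamma\cong\bbZ^d$ is not cyclic, and $\rho(\Gamma)$ is dense in $\bbR$.

The action of $g$ on $\cL$ is monotone. Hence
$\rho(\gamma)\mapsto\rho(g_*\gamma)$ is a monotone additive map on a dense
subgroup of $\bbR$, and so is multiplication by some $\lam\ne0$. It follows
that $H\circ g-\lam H$ is constant on the $\Gamma$-orbit of a leaf. The values
of $H$ on this orbit are dense, so by monotonicity the difference is constant
everywhere.

To bound $\lam$, use the measure of Ruelle and Sullivan \cite{RS}. Integrating
the volume on leaves against the Stieltjes measure $dH$ on $\cL$ gives a
non-zero, locally finite, $\Gamma$-invariant measure on $\tN$, and hence a
finite measure $m$ on $N$. The map $g$ multiplies $dH$ by $|\lam|$ and leaf
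volume by at least $\kappa$. Thus $m(N)=m(gN)\ge|\lam|\kappa\,m(N)$, and
$|\lam|<1$. Adding a constant to $H$ now gives $H\circ g=\lam H$.
\end{proof}

Orient $\Ec$ in agreement with $\cL$ and put $\ep=\sign\lam$. Then $\ep=1$
exactly when $g$ preserves the center orientation. Call $u:\tN\to\bbR$
\emph{equivariant} if $u\circ\gamma=u+\rho(\gamma)$ for all $\gamma\in\Gamma$.
Being continuous and equivariant, $H$ is uniformly continuous and has
uniformly bounded oscillation on sets of a given diameter.

For $K\ge1$, define the open cone field
\[
 \Cone_K=\{v^u+v^c : v^c\text{ is positively oriented and }
 \|v^u\|<K\|v^c\|\}.
\]
Domination gives $\ep\,Dg^{-1}(\Cone_K)\subset\Cone_K$. A \emph{$K$-curve} is
a piecewise $C^1$ curve whose one-sided derivatives lie in $\Cone_K$. A
$K$-curve in $\tN$ projects to a strictly increasing path in $\cL$. Its
\emph{rise} is the increase of $H$ from its first point to its last.

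\begin{lemma}\label{lemma:rise}
For each $K$, there is $\ell(K)>0$ such that every $K$-curve of length at
least $\ell(K)$ has rise at least $1$.
\end{lemma}

\begin{proof}
The cones are uniformly transverse to $\Eu$. By compactness, there are compact
unstable plaques $P_1,\dots,P_k$ in $N$ such that every $K$-curve of length
$1$ meets one of them at an interior time. A $K$-curve of length $k+1$ then
meets some $P_i$ at two different times. Its lift meets two lifts $\tilde P$
and $\gamma\tilde P$ of $P_i$, and $\gamma$ is non-trivial because the lifted
curve meets no leaf twice. This $\gamma$ moves some point a uniformly bounded
distance. As $\Gamma$ is abelian and acts cocompactly, there are only finitely
many possibilities for $\gamma$. The rise is at least $|\rho(\gamma)|$, so it
has a uniform positive lower bound. The lemma follows by subdividing longer
curves.
\end{proof}

The function $H$ may be constant on open sets, such as the basin of a source.
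We next approximate it by a submersion. The result is in the spirit of
Sullivan's theory of cone structures \cite{Sul}, and the supremum in the proof
is borrowed from the construction of time functions \cite{FS}.

\begin{lemma}\label{lemma:smooth}
For $K\ge1$ and $0<\delta<1$, there is an equivariant $C^\infty$ function
$\varphi$ with $|\varphi-H|\le\delta$ and $d\varphi>0$ on $\Cone_K$.
\end{lemma}

\begin{proof}
Put $\ell=\ell(2K)$ and $\nu=\delta/(2\ell)$. The rise of a $2K$-curve
$\alpha$ is at least
\[
 \lfloor\len(\alpha)/\ell\rfloor
 \ \ge\ \tfrac\delta2\lfloor\len(\alpha)/\ell\rfloor
 \ \ge\ \nu\len(\alpha)-\tfrac\delta2 .
\]
Define
\[
 u(x)=\sup\{H(y)+\nu\len(\alpha):
 \alpha\text{ is a $2K$-curve from a point $y$ to $x$}\}.
\]
Then $u$ is equivariant and $H\le u\le H+\delta/2$. By concatenation, $u$
increases by at least $\nu\len(\alpha)$ along any $2K$-curve $\alpha$. The
cones are open, so a $2K$-curve ending at $x$ can be perturbed to one ending
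at any nearby point. Hence $u$ is lower semicontinuous, and in particular
measurable.

Choose smooth vector fields $Y_1,\dots,Y_j$ on $N$ which span every tangent
space. For $w\in\bbR^j$, let $k_w$ be the time-one map of the lift of
$\sum w_iY_i$. On a small enough ball about $0$, the map $w\mapsto k_w(x)$ is
a submersion for every $x$, and
\[
 Dk_w(\Cone_K)\subset\Cone_{2K},\qquad
 \|Dk_wv\|\ge\tfrac12\|v\|,\qquad |H\circ k_w-H|\le\tfrac\delta2 .
\]
Let $\beta$ be a smooth probability density with compact support in this ball,
and set
\[
 \varphi(x)=\int u(k_w(x))\,\beta(w)\,dw .
\]
The submersion property expresses $\varphi$ as the integral of $u$ against a
smooth kernel, so $\varphi$ is smooth. It is equivariant because $k_w$
commutes with $\Gamma$. It satisfies $|\varphi-H|\le\delta$, and it increases
at rate at least $\nu/2$ along unit speed $K$-curves.
\end{proof}

The last lemma of this section is needed only for the center foliation.

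\begin{lemma}\label{lemma:gcenter}
Let $\alpha$ be a complete curve tangent to $\Ec$ through $x\in\tN$. Then
$\alpha$ meets every unstable leaf exactly once, and it contains every $y$
with $\sup_{n\ge0}d(g^nx,g^ny)<\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:rise}, $H$ is unbounded in both directions along $\alpha$,
which gives the first claim. Let $z$ be the point of $\alpha$ on the leaf of
$y$. The forward iterates of the arc from $x$ to $z$ have bounded rise, and
hence bounded length. So $d(g^ny,g^nz)$ is bounded for $n\ge0$. If $y\ne z$,
the distance between these points inside their leaf tends to infinity.

Applying deck transformations and taking a subsequence, we obtain pairs
$y_k\to y_\infty$ and $z_k\to z_\infty$, each pair on one leaf, with leafwise
distance tending to infinity. Since $\cL$ is Hausdorff, $y_\infty$ and
$z_\infty$ are joined by a path in a leaf. Cover this path by finitely many
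foliation boxes. For large $k$, the point $y_k$ is joined by a leafwise path
of bounded length to a plaque of the box around $z_\infty$. A leaf meets that
box in at most one plaque, so this plaque contains $z_k$. This is a
contradiction.
\end{proof}

\section{Sliding with a drift}\label{sec:slide}

Fix a smooth vector field $X$ on $N$ with values in $\Cone_1$, and let
$\psi_s$ be its flow. Call a function $u:\tN\to\bbR$ \emph{admissible} if it
is $C^r$ and equivariant and $du>0$ on $\Cone_1$. Admissible functions are
preserved by convex combinations, by adding constants, and by the linear
operator
\[
 Tu=\lam\,u\circ g^{-1}.
\]
For the last, use $\rho\circ g_*=\lam\rho$ and
$\ep\,Dg^{-1}(\Cone_1)\subset\Cone_1$. Note also that $TH=H$.

An admissible function maps each orbit of $X$ in $\tN$ diffeomorphically onto
$\bbR$. For admissible $u$ and $u'$, we may therefore define the \emph{slide}
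$S(u,u')$, which sends $x$ to the point $y$ on its $X$-orbit with
$u'(y)=u(x)$. By the implicit function theorem, the slide is $C^r$, jointly in
any parameter on which $u$ and $u'$ depend in a $C^r$ way. It commutes with
$\Gamma$ and has inverse $S(u',u)$. It thus defines a diffeomorphism of $N$,
which is isotopic to the identity through the slides $S(u,(1-s)u+su')$. By
construction,
\begin{equation}\label{eq:slide}
 u'\circ\bigl(S(Tu,u')\circ g\bigr)=\lam u .
\end{equation}

A \emph{drifting chain} of length $n$ and size $\theta$ is a sequence
$x_0,\dots,x_n$ in $\tN$, with $x_i=\psi_{s_i}(gx_{i-1})$ for some
$s_i\in\bbR$, such that
\begin{enumerate}
\item $|H(x_i)-\lam H(x_{i-1})|\le\theta$ for $1\le i\le n$, and
\item the numbers $\lam^{-i}H(x_i)$ form a strictly monotone sequence.
\end{enumerate}
If $\theta<1$, then Lemma \ref{lemma:rise} gives
$|s_i|\le s_*:=\ell(1)/\min\|X\|$. A small size does not force all the $s_i$
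to be small, since $H$ can be constant along arcs of $X$. However, the drift
in item (2) allows at most two exceptions.

\begin{lemma}\label{lemma:drift}
For all $n\ge1$ and $\eta>0$, there is $\theta\in(0,1)$ such that every
drifting chain of length $n$ and size $\theta$ has $|s_i|\ge\eta$ for at most
two indices $i$.
\end{lemma}

\begin{proof}
Suppose not. Then there are fixed indices $i$ and $j\ge i+2$ and a sequence of
chains, with sizes tending to zero, in which $|s_i|,|s_j|\ge\eta$. Replacing
each $x_k$ by $g_*^k(\gamma)x_k$ gives a drifting chain with the same $s_k$.
We may therefore assume that the chains converge to a sequence
$y_0,\dots,y_n$, and that the times $s_k$ converge. In the limit,
$H(y_k)=\lam^kh_0$ for all $k$, where $h_0=H(y_0)$.

The arc of $X$ from $gy_{i-1}$ to $y_i$ is non-degenerate, and $H$ equals
$\lam^ih_0$ along it. Its endpoints lie strictly on opposite sides of the
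unstable leaf through its midpoint. For all chains late in the sequence, the
arc from $gx_{i-1}$ to $x_i$ also crosses this leaf. Hence $h_0$ lies in the
closed interval between $\lam^{-(i-1)}H(x_{i-1})$ and $\lam^{-i}H(x_i)$. The
same holds with $j$ in place of $i$. These two intervals are disjoint, by
strict monotonicity and $j-1>i$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:anosov}
There are $\delta>0$ and a smooth admissible function $\varphi$ with
$|\varphi-H|\le\delta$ for which the following holds. Put
$C=3\delta/(1-|\lam|)$ and, for $\sig=\pm1$, define
\[
 a_\sig=S\bigl(T(\varphi-\sig C),\ \varphi-\ep\sig C\bigr)\circ g .
\]
Then $A(x,\sig)=(a_\sig(x),\ep\sig)$ is an Anosov diffeomorphism of
$N\times\{\pm1\}$ with unstable bundle $\ker d\varphi$.
\end{prop}

\begin{proof}
Let $|v|_X$ be the norm of the projection of $v$ to $\Eu$ along $X$. This is a
continuous norm on the quotient bundle $TN/\bbR X$, on which $D\psi_s$ acts.
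By compactness, there are $K\ge1$, $\eta>0$, and $b\in(0,1)$ such that
\begin{align*}
 |Dg\,v|_X&\ge\kappa^2|v|_X &&\text{if }\|v^u\|\ge K\|v^c\|,\\
 |D\psi_sv|_X&\ge\kappa^{-1}|v|_X &&\text{if }|s|\le\eta,\\
 |D\psi_sv|_X&\ge b\,|v|_X &&\text{if }|s|\le s_* .
\end{align*}
Choose $n$ with $b^2\kappa^n>1$. Take $\theta$ from Lemma \ref{lemma:drift},
put $\delta=\theta/5$, and take $\varphi$ from Lemma \ref{lemma:smooth} for
these $K$ and $\delta$. Note that all of the constants were fixed before
$\varphi$.

Equation \eqref{eq:slide} gives
\begin{equation}\label{eq:drift}
 \varphi\circ a_\sig=\lam\varphi+3\ep\sig\delta .
\end{equation}
Let $(x_i,\sig_i)$ be a lifted orbit of $A$, so that $\sig_i=\ep^i\sig_0$.
Since $|\varphi-H|\le\delta$,
\[
 \delta\ \le\ \sig_i\bigl(H(x_i)-\lam H(x_{i-1})\bigr)\ \le\ 5\delta .
\]
Every increment of $\lam^{-i}H(x_i)$ therefore has sign $\sig_0$, and
$x_0,\dots,x_n$ is a drifting chain of size $\theta$.

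By \eqref{eq:drift}, the bundle $\ker d\varphi$ is invariant. It is disjoint
from $\pm\Cone_K$, so its vectors satisfy $\|v^u\|\ge K\|v^c\|$, and
$|\cdot|_X$ is a norm on it. If $a_\sig(x)=\psi_s(gx)$ and $v\in T_x\tN$, then
\[
 Da_\sig v\equiv D\psi_s\,Dg\,v \pmod{\bbR X},
\]
because the derivative of the sliding time contributes only a multiple of $X$.
So a step with $|s_i|<\eta$ multiplies the norm of a vector in $\ker d\varphi$
by at least $\kappa$, and any other step multiplies it by at least $b\kappa$.
Lemma \ref{lemma:drift} gives $|DA^nv|_X\ge b^2\kappa^n|v|_X$, and
$\ker d\varphi$ is expanding.

In the coordinate $d\varphi$, the derivative acts on the quotient
$TN/\ker d\varphi$ as multiplication by $\lam$. The graph transform of an
iterate of $DA^{-1}$ is thus a contraction on the space of continuous line
fields transverse to $\ker d\varphi$. Its fixed point is an invariant
contracting line bundle.
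\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:anosov}]
If $\ep=1$, then $a_1$ is Anosov and isotopic to $g$. A $cs$- or
$cu$-submanifold is periodic \cite[Theorem 2.2]{Prop}. Give it a smooth
structure compatible with its $C^1$ structure, and apply the first statement
to the square of the return map on each component.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: the splitting}\label{sec:proof}

The diffeomorphism $f$ will have two attracting copies of $N$ carrying $g$,
separated by two repelling copies carrying the Anosov dynamics just
constructed. Between them we first define a function $\Phi$, whose level sets
are to be tangent to $\Ecu$. We then define $f$ by the requirement
$\Phi\circ f=\lam\Phi$. The monotonicity of $\Phi$ in the circle direction
plays the role of the shear in \cite{RRU,Ham,Switch}.

Write $S^1=\bbR/2\pi\bbZ$. Fix $\mu\in(0,1)$ with $\|Dg\,v\|>2\mu$ for all
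unit vectors $v$. Let $h_+$ be the time-one map of the flow
\[
 \dot t=(\log\mu)\sin t\cos^3t .
\]
It commutes with $t\mapsto-t$. It has sinks at $0$ and $\pi$ with derivative
$\mu$, and topologically repelling fixed points at $\pm\pi/2$ with derivative
$1$. On the complement of these four points, choose a time coordinate $\tau$
for the flow with $\tau(-t)=\tau(t)$. Then $\tau\circ h_+=\tau+1$, and
$\tau\to+\infty$ at the sinks. Set $\tau(\pm\pi/2)=-\infty$.

We consider two choices of a circle map $h$ and a sign function $\sig(t)$ on
$S^1\setminus\{0,\pi\}$:
\begin{enumerate}
\item the \emph{crossing model}, with $h=\ep h_+$ and $\sig(t)=\sign\sin t$;
\item the \emph{cusp model}, defined only when $\ep=1$, with $h=-h_+$ and
$\sig(t)=1$.
\end{enumerate}
In both, $\sig\circ h=\ep\sig$ and $\tau\circ h=\tau+1$. Theorem
\ref{thm:main} uses the crossing model. The cusp model is needed only in
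section \ref{sec:further}.

Take $\varphi$, $\delta$, and $C$ from Proposition \ref{prop:anosov}. For
$n\ge0$ and $\sig=\pm1$, define admissible functions
\[
 \varphi_n^\sig=T^n\varphi-\sig C|\lam|^n .
\]
Since $|T^n\varphi-H|\le\delta|\lam|^n$, these converge uniformly to $H$, and
\begin{equation}\label{eq:phin}
 T\varphi_n^\sig=\varphi_{n+1}^{\ep\sig}
 \qandq
 \sig(\varphi_{n+1}^\sig-\varphi_n^\sig)\ge\delta|\lam|^n>0 .
\end{equation}
Let $\chi$ be a smooth function which is $0$ on $[-\infty,0]$, is $1$ on
$[2,\infty)$, and has $\chi'>0$ on $(0,2)$. For $t\ne0,\pi$ and
$\sig=\sig(t)$, define $\Phi(x,t)=\Phi_t(x)$ by
\[
 \Phi_t=\varphi_0^\sig+\sum_{n\ge0}\chi(\tau(t)-n)\,
 (\varphi_{n+1}^\sig-\varphi_n^\sig).
\]
The sum is locally finite, so $\Phi$ is $C^r$.

\begin{lemma}\label{lemma:Phi}
The function $\Phi$ has the following properties.
\begin{enumerate}
\item Each $\Phi_t$ is admissible, and $\Phi_t=\varphi-\sig(t)C$ if
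$\tau(t)\le0$.
\item If $\tau(t)\ge1$, then $\Phi_{h(t)}=T\Phi_t$.
\item If $\tau(t)>0$, then $\partial\Phi/\partial t\ne0$.
\item $\sig(t)(H-\Phi_t)$ is positive and uniformly bounded, and it tends
uniformly to zero as $t$ tends to $0$ or $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\chi$ is non-decreasing, $\Phi_t$ is a convex combination of finitely many
$\varphi_n^\sig$, all with $n>\tau(t)-2$. By \eqref{eq:phin}, the sequence
$\sig\varphi_n^\sig$ increases strictly to $\sig H$. This gives (1) and (4).
If $\tau(t)\ge1$, the coefficient of the term $n=0$ in the sum for
$\Phi_{h(t)}$ equals $1$, and (2) follows from \eqref{eq:phin} by shifting the
index. Finally,
\[
 \sig\,\frac{\partial\Phi}{\partial\tau}
 =\sum_{n\ge0}\chi'(\tau-n)\,\sig(\varphi_{n+1}^\sig-\varphi_n^\sig).
\]
Every term is non-negative, and at least one is positive when $\tau>0$.
\end{proof}

Define
\[
 f(x,t)=(g_t(x),h(t)),\qquad\text{where}\quad
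 g_t=S(T\Phi_t,\Phi_{h(t)})\circ g
\]
for $t\ne0,\pi$, and $g_0=g_\pi=g$. By the lemma, $g_t=g$ when $\tau(t)\ge1$
and $g_t=a_{\sig(t)}$ when $\tau(t)\le-1$. Thus $f$ is a $C^r$ diffeomorphism
of $N\times S^1$. The same formula defines a lift to $\tN\times S^1$, on which
\eqref{eq:slide} gives
\begin{equation}\label{eq:semi}
 \Phi\circ f=\lam\Phi .
\end{equation}
By equivariance, $d\Phi$ descends to the complement of
$\Za:=N\times\{0,\pi\}$.

\begin{prop}\label{prop:ph}
The diffeomorphism $f$ is strongly partially hyperbolic with one-dimensional
center. Over $\Za$, its bundles are $\Eu_g\times0$, $\Ec_g\times0$, and
$0\times\bbR$. Outside $\Za$,
\[
 \Ecu_f=\ker d\Phi \qandq \Eu_f=\ker d\Phi\cap\ker dt .
\]
\end{prop}

\begin{proof}
Let $\Zr=N\times\{\pm\pi/2\}$. Since $f$ covers $h$, its chain recurrent set
lies in $Z=\Za\cup\Zr$. Near $\Za$ we have $f=g\times h$, and the stated
splitting is strongly partially hyperbolic by the choice of $\mu$. Near $\Zr$
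we have $f(x,t)=(a_{\sig(t)}(x),h(t))$, and $|h'(\pm\pi/2)|=1$. By Proposition
\ref{prop:anosov}, there is a strongly partially hyperbolic splitting over
$\Zr$ with $\Eu_f=\ker d\varphi\times0$ and $\Ec_f=0\times\bbR$.

The bundles $V^{cu}=\ker d\Phi$ and $V^u=\ker d\Phi\cap\ker dt$ are continuous
outside $\Za$, and they are invariant by \eqref{eq:semi}. Over $\Zr$ they
equal $\Ecu_f$ and $\Eu_f$. Every orbit outside $Z$ tends to $\Zr$ in the
past, so these bundles satisfy the backward condition of Theorem
\ref{thm:extend}.

For the forward condition, choose a point $(x,t)$ on the orbit with
$\tau(t)>1$. Near its forward orbit, $f=g\times h$. A non-zero vector of
$V^u(x,t)$ has the form $(v,0)$ with $d\Phi_t(v)=0$. As $\Phi_t$ is
admissible, $v\notin\Ec_g$, and so the normalized forward iterates approach
$\Eu_g\times0$. A non-zero vector $(v,w)$ of $V^{cu}(x,t)$ has $v\ne0$, by
item (3) of Lemma \ref{lemma:Phi}. By the choice of $\mu$, its normalized
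forward iterates approach $TN\times0$. Two applications of Theorem
\ref{thm:extend} complete the proof.
\end{proof}

This proves item (1) of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:main}: the center foliation}
\label{sec:center}

Let $f$ be the crossing model, lifted to $\tN\times S^1$. Define an
equivalence relation by
\[
 p\sim q\quad\Longleftrightarrow\quad
 \sup_{n\in\bbZ}d(f^np,f^nq)<\infty .
\]
It is preserved by $f$ and by $\Gamma$. We show that its classes are the
leaves of a center foliation. The picture is the one found in dimension three
by Hammerlindl and Potrie \cite{HP}, where fibers of the Franks semiconjugacy
are center curves which may run for a while inside a $cu$-torus.

Let $U_\pm$ be the open set where $\sig(t)=\pm1$. By Proposition
\ref{prop:ph}, along a curve in $U_\pm$ tangent to $\Ec_f$ the function $\Phi$
is constant and $t$ is strictly monotone. Call a maximal such curve a
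\emph{bridge}. By Peano's theorem, every point of $U_\pm$ lies on a bridge.

\begin{lemma}\label{lemma:bridge}
The lengths of bridges are bounded by a constant $L$. The closure of a bridge
is a $C^1$ arc tangent to $\Ec_f$ from $\tN\times0$ to $\tN\times\pi$, and it
lies in one class.
\end{lemma}

\begin{proof}
Choose thin collars $|t|\le t_0$ and $|t-\pi|\le t_0$ with two properties:
$|\Phi_t-H|<\frac12$ there, and the horizontal component of each unit vector
of $\Ec_f$ lies in $\pm\Cone_1$ and has norm at least $\frac12$. Outside the
collars, $|dt|$ is bounded below on unit center vectors, so this part of a
bridge has bounded length. The part in either collar, suitably oriented,
projects to a $1$-curve in $\tN$. Since $\Phi$ is constant, each compact
subarc of the projection has rise less than $1$. This part of the bridge
therefore has length at most $2\ell(1)$.

It follows that a bridge converges at both ends. By maximality the limits lie
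outside $U_\pm$, and by monotonicity of $t$ they lie on different components.
The closure is $C^1$ because $\Ec_f$ is continuous. Iterates of bridges are
bridges, which gives the last claim.
\end{proof}

\begin{lemma}\label{lemma:pieces}
Each class is the union of one bridge in $U_+$, one bridge in $U_-$, and two
sets $J_0\times0$ and $J_\pi\times\pi$. Each of $J_0$ and $J_\pi$ is the
intersection of a complete center curve of $g$ with a level set of $H$, and is
a point or a compact arc of length less than $\ell(1)$.
\end{lemma}

\begin{proof}
Suppose $(x,t)\sim(y,t)$ with $t\ne0,\pi$. After iterating, assume
$\tau(t)>1$. Since $\Phi-H$ is bounded, \eqref{eq:semi} shows that
$|\lam|^{-n}|\Phi_t(x)-\Phi_t(y)|$ is bounded for $n\ge0$. Hence
$\Phi_t(x)=\Phi_t(y)$. The forward orbits are given by $g\times h$, so by
Lemma \ref{lemma:gcenter} the points $x$ and $y$ lie on one center curve of
$g$. As $\Phi_t$ is strictly monotone along that curve, $x=y$. Thus a class
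contains at most one bridge on each side.

Next, let $\alpha$ be a complete center curve of $g$ through $x$, and let $J$
be the subset of $\alpha$ where $H=H(x)$. If $(y,0)\sim(x,0)$, the same two
arguments give $H(y)=H(x)$ and $y\in\alpha$. Conversely, every iterate of $J$
has zero rise, and hence length less than $\ell(1)$. So the class of $(x,0)$
meets $\tN\times0$ exactly in $J\times0$. The same holds at $t=\pi$.

It remains to find a bridge on each side. By Lemma \ref{lemma:bridge}, each
class contains a point $p\in\tN\times\{0,\pi\}$. Take $p_k\in U_+$ tending to
$p$, and let $q_k$ be the point at $t=\pi/2$ on a bridge through $p_k$. Then
$d(f^np_k,f^nq_k)\le L$ for all $n$. A limit point $q$ of the $q_k$ is
therefore equivalent to $p$, and so is a bridge through $q$. The argument for
$U_-$ is the same.
\end{proof}

\begin{lemma}\label{lemma:circle}
Each class is a $C^1$ embedded circle tangent to $\Ec_f$.
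\end{lemma}

\begin{proof}
Let $h_0$ be the value of $H$ on $J_0$. By Lemma \ref{lemma:gcenter}, $J_0$
projects bijectively onto the interval $H^{-1}(h_0)\subset\cL$. Let $(e,0)$ be
the endpoint of the bridge in $U_+$, so that $e\in J_0$. By item (4) of Lemma
\ref{lemma:Phi}, we have $\Phi=h_0$ on this bridge, and $H(x)>h_0$ at each of
its points $(x,t)$. The leaves through these points $x$ lie above
$H^{-1}(h_0)$ and converge to the leaf of $e$. Therefore $e$ is the upper
endpoint of $J_0$, and the bridge leaves $(e,0)$ in the positive direction of
$\Ec_g$.

In $U_-$ the inequality is reversed. The bridge there leaves the lower
endpoint of $J_0$ in the negative direction. So the three pieces join to form
a regular $C^1$ curve, also when $J_0$ is a point. The same reasoning applies
at $t=\pi$.
\end{proof}

Orient the circles so that $t$ increases along bridges, and let $Y$ be their
unit tangent field. It is continuous on $U_\pm$. By the last proof, its
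horizontal component lies in $\Cone_1$ throughout the collar about $t=0$, and
in $-\Cone_1$ throughout the collar about $t=\pi$. Since $\Ec_f$ is
continuous, $Y$ is continuous everywhere.

Let $\xi_s$ be the flow along the circles at unit speed. The circles have
length at most $L'=2L+2\ell(1)$, so $p\sim q$ holds exactly when
$d(f^np,f^nq)\le L'$ for all $n$. In particular, the relation is closed.
Suppose $p_k\to p$. Any locally uniform limit of the curves
$s\mapsto\xi_s(p_k)$ is an integral curve of $Y$ starting at $p$ and contained
in the class of $p$. It is therefore $s\mapsto\xi_s(p)$. By the
Arzel\`a--Ascoli theorem, the flow is continuous. Flowing small discs
transverse to $Y$ gives foliation charts, by invariance of domain.

The classes thus descend to an invariant center foliation of $N\times S^1$.
Each leaf is a circle which meets the transversal $N\times\{\pi/2\}$ exactly
once, so it has trivial holonomy. Bohnet and Bonatti proved that a partially
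hyperbolic $C^1$ diffeomorphism with an invariant center foliation by compact
leaves of finite holonomy is dynamically coherent \cite{BB}. This completes
the proof of Theorem \ref{thm:main}.

\section{Further constructions}\label{sec:further}

We now prove Theorem \ref{thm:germ}. After passing to inverses if necessary,
$N\times0$ is tangent to $\Ecu$. Write $F(x,0)=(g(x),0)$, so that the previous
sections apply to $g$.

\begin{proof}[Proof that (1) implies (2)]
Suppose that $f$ is an extension as in (1) which preserves the sides of
$N\times0$, and that $g$ reverses the center orientation. Cut $N\times S^1$
along $N\times0$. Then $f$ induces a diffeomorphism of $W=N\times[0,2\pi]$
which acts as $g$ on each boundary component. Write $\Lambda$ for the
Lefschetz number. As $W$ deformation retracts to $N\times0$, we have
$\Lambda(f|_W)=\Lambda(g)$. Excision and the exact sequences of the pairs
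$(N\times S^1,N\times0)$ and $(W,\partial W)$ give
\[
 \Lambda(f)=\Lambda(g)+\bigl(\Lambda(f|_W)-2\Lambda(g)\bigr)=0 .
\]

By Proposition \ref{prop:H}, the bundles $\Eu$ and $\Ec$ are orientable over
$N\times0$, and hence over $W$. The derivative reverses the orientation of
$\Ec$ throughout $W$, and acts on that of $\Eu$ by a constant sign $\omega$.
At a fixed point, $\det(I-Df)$ is therefore positive on $\Es$, positive on
$\Ec$, and of sign $(-1)^{\dim\Eu}\omega$ on $\Eu$. So all fixed points are
non-degenerate and have the same index.

There is at least one fixed point. Indeed, the lift of $g$ reverses the line
$\cL$, so it fixes an unstable leaf, and $g^{-1}$ is a contraction of that
leaf. Hence $\Lambda(f)\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof that (2) implies (1)]
Over $N\times0$, write
\[
 DF_{(x,0)}(v,w)=\bigl(Dg\,v+w\,b(x),\ c(x)\,w\bigr).
\]
The function $c$ has a constant sign $\ep'$, and (2) excludes only
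$(\ep,\ep')=(-1,1)$. Take a metric adapted to the splitting of $F$ \cite{Gou},
and use its restriction as the metric on $N$. Identify $\Es$ with the normal
bundle of $N\times0$ and approximate its norm by a smooth one,
$e^{u(x)}|dt|$. The coordinate change $(x,t)\mapsto(x,e^{u(x)}t)$ extends from
a neighbourhood of $N\times0$ to a smooth diffeomorphism of $N\times S^1$.
After conjugating by it,
\begin{equation}\label{eq:normal}
 |c(x)|<\min\{1,\|Dg|_{\Ec(x)}\|\}\quad\text{for all }x\in N .
\end{equation}

Let $f_0$ be the crossing model if $\ep'=\ep$ and the cusp model otherwise,
constructed with $\mu\le\min|c|$. In either case $h'(0)=\ep'\mu$. For
$s\in[0,1]$, consider the linear maps $B_s=(1-s)Df_0+s\,DF$ over $N\times0$.
They are invertible and triangular, with diagonal entries $Dg$ and
$(1-s)\ep'\mu+sc$. The second entry satisfies the bound in \eqref{eq:normal}.
For $R>0$, define cone fields
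\[
 \mathcal U=\{\|v^c\|^2+R^2w^2\le\|v^u\|^2\}
 \qandq
 \mathcal V=\{R|w|\le\|v\|\}.
\]
The diagonal part of $B_s$ maps each cone strictly into itself. In the
coordinate $Rw$, the off-diagonal entry is $sb/R$. We may thus fix $R$ so
large that both cone fields are strictly invariant under every $B_s$.

For small $\zeta>0$, choose a smooth function $\beta:\bbR\to[0,1]$ which
equals $1$ near $0$, is supported in $(-\zeta,\zeta)$, and satisfies
$|t\beta'(t)|\le\zeta$. This is possible because $\int_0dt/t$ diverges. Using
the exponential map of a smooth metric, define
\[
 f(p)=\exp_{f_0(p)}\bigl(\beta(t)\exp_{f_0(p)}^{-1}F(p)\bigr)
\]
for $p=(x,t)$ with $|t|<\zeta$, and $f=f_0$ elsewhere. The distance from
$F(p)$ to $f_0(p)$ is $O(|t|)$, so the term of $Df$ involving $\beta'$ is
$O(\zeta)$. Hence $Df_{(x,t)}$ is uniformly close to $B_{\beta(t)}$ when $|t|$
and $\zeta$ are small. In particular, $f$ is a local diffeomorphism homotopic
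to $f_0$, and so is a $C^r$ diffeomorphism. It equals $F$ near $N\times0$.

Choose $t_1>0$ small and then $\zeta<t_1$, so that on $Q=N\times[-t_1,t_1]$
\begin{enumerate}
\item $f$ multiplies $|t|$ by at most a fixed factor less than $1$,
\item $Df$ preserves $\mathcal U$ and $\mathcal V$, and
\item $\Eu_{f_0}\subset\mathcal U$ and $\Ecu_{f_0}\subset\mathcal V$.
\end{enumerate}
The attractors $N\times0$ and $N\times\pi$ have the same basins for $f$ as for
$f_0$, so $Z=\Za\cup\Zr$ still contains the chain recurrent set. Give $Z$ the
splitting of $F$ over $N\times0$ and that of $f_0$ elsewhere.

An orbit which misses $Q$ is an orbit of $f_0$, with the same derivatives, and
the bundles of $f_0$ satisfy the hypothesis of Theorem \ref{thm:extend} along
it. Any other orbit outside $Z$ has a first point $y$ in $Q$. Take
$V_y=\Eu_{f_0}(y)$. The past of $y$ is the same for $f$ and $f_0$, which gives
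the backward condition. The forward iterates of a non-zero vector in $V_y$
remain in $\mathcal U$. Their limit directions lie over $N\times0$ and have
their entire $DF$-orbits in $\mathcal U$. As $\mathcal U$ is strictly
invariant, these directions lie in $\Eu_F$. The same argument applies to
$V_y=\Ecu_{f_0}(y)$ and $\mathcal V$. Theorem \ref{thm:extend} now shows that
$f$ is strongly partially hyperbolic.
\end{proof}

Item (1) of Theorem \ref{thm:main} also holds in the analytic category. We do
not claim item (2) there.

\begin{prop}
If $N$ and $g$ are real analytic, then there is a real analytic strongly
partially hyperbolic diffeomorphism of $N\times S^1$ with one-dimensional
center which satisfies item (1) of Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
Let $f$ be given by Theorem \ref{thm:main}, say with $N\times0$ tangent to
$\Ecu$. By the Morrey--Grauert theorem, $N\times S^1$ embeds analytically in a
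Euclidean space. Let $\Pi$ be the nearest point retraction of a tubular
neighbourhood, which is analytic. Take a polynomial map $P$ which is $C^1$
close to $f$ on $N\times S^1$, and define
\[
 f_1(x,t)=\Pi\bigl(P(x,t)-P(x,0)+f(x,0)\bigr).
\]
This map is analytic, is $C^1$ close to $f$, and equals $f$ on $N\times0$. It
is a strongly partially hyperbolic diffeomorphism, since that condition is
open. The tangent bundle of $N\times0$ is invariant and transverse to
$\Es_{f_1}$, so it equals $\Ecu_{f_1}$.
\end{proof}

We close by explaining why a larger center requires a different construction.
The map in section \ref{sec:proof} has the form $f(x,t)=(g_t(x),h(t))$, with
$\Eu_f$ tangent to the slices $N\times t$. Let $g$ be a hyperbolic
automorphism of $N=\bbT^3$ with two non-real stable eigenvalues, and regard
its stable plane as the center. Suppose a map $f$ of the above form realized
$g$ on a $cu$-submanifold $N\times0$. Then $0$ is a sink of $h$, so $h^2$ has
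a fixed point $t_1$ with derivative at least $1$. This forces $\Es_f$ to be
tangent to $N\times t_1$. The restriction of $f^2$ to that slice is then a
strongly partially hyperbolic diffeomorphism of $\bbT^3$ homotopic to $g^2$.
This is impossible, because the linear part of such a diffeomorphism has real
eigenvalues \cite{Pot}. We leave open whether this $g$ can be realized on a
hypersurface by other means.

\end{document}
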